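\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\e{\varepsilon}
\def\g{\gamma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the structure theorem for cube-avoiding sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group and let $Z_0 \subset G$ lie in no coset of a proper subgroup. Karam and Keevash showed that if $E_1,\dots,E_d \subset G^n$ have a sumset disjoint from $Z_0^n$ then, up to small errors, they lie inside sets that have the same property and depend on a bounded number of coordinates. We give a short and self-contained proof, which needs neither a regularity lemma nor the invariance principle. It also replaces their tower-type bound on the number of coordinates by a doubly exponential bound that is independent of $d$.
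\end{abstract}

\section{Introduction}

A recurring theme in high-dimensional combinatorics is that when dense subsets of a product space avoid a product pattern, a few coordinates are responsible. For example, Dinur and Friedgut \cite{DF} showed that intersecting families are essentially contained in juntas, that is, in families determined by a bounded number of coordinates, and Dinur, Friedgut and Regev \cite{DFR} did the same for independent sets in powers of a fixed graph.

It is harder to find a junta that avoids the pattern exactly, rather than approximately. For independent sets this was achieved by Friedgut and Regev \cite{FR}, with a tower-type bound, by iteratively refining a partition and appealing to consequences of the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}. A later approach of Alekseev and Filmus \cite{AF} to intersecting families also combines a regularity lemma with a theorem from \cite{MOO}.

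Here we are concerned with an additive result of this kind, due to Karam and Keevash \cite{KK}, whose model case describes the sets $E,F \subset \Z_p^n$ for which $E+F$ misses $\{0,1\}^n$. Their proof regularises all the summands at once, and then applies to the pseudorandom pieces a theorem of H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM}, which again rests on the invariance principle. We will see that one averaging argument and one Fourier estimate suffice instead.

\subsection{Results}

Following \cite{KK}, we call a coset of a proper subgroup a \emph{strict coset}. We prove the most general form of the structure theorem, \cite[Theorem 1.3]{KK}, with an explicit bound. Theorems 1.1 and 1.2 of that paper are special cases.

\begin{theorem} \label{main}
Let $G$ be an abelian group of finite order $q$, let $Z_0 \subset G$ lie in no strict coset, and let $d \ge 2$, $n \ge 1$ and $\e>0$. Suppose that $E_1,\dots,E_d \subset G^n$ satisfy $(E_1+\dots+E_d) \cap Z_0^n = \emptyset$. Then there are a set $I \subset [n]$ with
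\[ 0 < |I| \le q^{7\exp(4q/\e^2)} \]
and sets $E_1',\dots,E_d' \subset G^I$ such that
\[ |E_j \setminus (E_j' \times G^{I^c})| \le \e |G^n| \text{ for all } j \in [d],
\qquad (E_1'+\dots+E_d') \cap Z_0^I = \emptyset. \]
\end{theorem}

The idea is as follows. We enlarge $E_1$ to a set $K$ by subtracting $Z_0$ in a random set $R$ of coordinates, each chosen with probability $t$. The influences of $K$ are controlled by the rate at which its density grows with $t$, so for a suitable $t$ their sum is bounded, and $K$ is close to a junta. This pairing of the Margulis--Russo formula \cite{Margulis, Russo} with Friedgut's junta theorem \cite{Friedgut} is familiar for monotone set systems from the work of Dinur and Safra \cite{DS} and of Dinur and Friedgut \cite{DF}, and related threshold arguments over larger alphabets were developed by Eberhard, Kahn, Narayanan and Spirkl \cite{EKNS}.

Our additional observation is that if $t$ is selected on a logarithmic scale then the coordinates in $R$ have negligible combined influence on $K$. The coordinate set $I$ of the junta can then be taken \emph{disjoint from $R$}. This disjointness gives exact avoidance at once, with no iteration, and with no need for any information about $E_2,\dots,E_d$.

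Section \ref{Section: proof} contains the whole proof, including proofs of the classical estimates that it uses. In Section \ref{Section: discussion} we discuss the bound on $|I|$, and show that it cannot be logarithmic in $\e^{-1}$, which answers a question from \cite{KK}.

\subsection{Notation and conventions}

For $I \subset [n]$ we put $I^c = [n] \setminus I$, and for $A \subset G^I$ we write $\mu(A) = |A|/|G^I|$ for its density; by convention $G^\emptyset$ is a single point. The \emph{fibre} of $A \subset G^n$ over $y \in G^I$ is the set $A_{I \to y} = \{x \in G^{I^c} : (y,x) \in A\}$. An \emph{$i$-line} is a set of $q$ points of $G^n$ that agree outside coordinate $i$, and we identify it with $G$ through that coordinate. Averages, inner products and norms on powers of $G$ refer to the uniform probability measure.

\section{Proof of the structure theorem} \label{Section: proof}

The proof has two ingredients: (i) a lemma that enlarges any set to one with small influences, and (ii) a proposition stating that a set with small influences has mostly almost empty or almost full fibres. We prove (i) in the first subsection, deduce Theorem \ref{main} from (i) and (ii) in the second, and prove (ii) in the third.

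The theorem is trivial with $I=\{1\}$ if $q=1$ or $\e \ge 1$, so we assume that $q \ge 2$ and $\e<1$. Then $Z_0$ is non-empty, and by translating $Z_0$ and $E_1$ we may assume that $0 \in Z_0$. The hypothesis on $Z_0$ now says that it generates $G$. Hence
\begin{equation} \label{growth}
L - Z_0 \supsetneq L \quad \text{whenever } \emptyset \ne L \subsetneq G,
\end{equation}
since $L-Z_0=L$ would make $L$ invariant under all translations. For $R \subset [n]$ we write
\[ Q_R = \{z \in Z_0^n : z_i = 0 \text{ for all } i \notin R\}. \]

\subsection{Influences and an enlargement lemma}

\begin{definition}
A set $K \subset G^n$ \emph{splits} a line if it contains some but not all of its points. The \emph{influence} $\Inf_i(K)$ is the proportion of $i$-lines that are split by $K$.
\end{definition}

\begin{lemma} \label{enlargement}
For any $A \subset G^n$ and $\eta>0$ there are $R \subset [n]$ and $t \in [e^{-2q/\eta},1]$ such that $K = A - Q_R$ satisfies
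\begin{equation} \label{small influences}
\sum_{i \in R} \Inf_i(K) + t \sum_{i=1}^n \Inf_i(K) \le \eta.
\end{equation}
\end{lemma}

\begin{proof}
Given $R$ and $i$, put $B = A - Q_{R \setminus \{i\}}$, $B^+ = A - Q_{R \cup \{i\}}$ and $\Delta_i(R) = \mu(B^+)-\mu(B)$. We obtain $B^+$ from $B$ by subtracting $Z_0$ within each $i$-line. This leaves the unsplit lines unchanged, and by \eqref{growth} it adds at least one point to each split line. Thus $\Inf_i(B^+) \le \Inf_i(B) \le q\Delta_i(R)$. As $A-Q_R$ is either $B$ or $B^+$, we have
\[ \Inf_i(A-Q_R) \le q \Delta_i(R). \]

Now let $R$ contain each coordinate independently with probability $t$, and consider the polynomial $\phi(t) = \E_R\, \mu(A-Q_R)$. If each coordinate $i$ had its own probability $t_i$ then this expectation would be affine in $t_i$ with slope $\E_R \Delta_i(R)$, so the chain rule gives the Margulis--Russo formula $\phi'(t) = \sum_i \E_R \Delta_i(R)$. Since $\Delta_i(R)$ is independent of the event $\{i \in R\}$, the left side of \eqref{small influences} has expectation at most
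\[ q \sum_{i=1}^n \E_R \big[(1_{i \in R} + t) \Delta_i(R)\big] = 2qt\phi'(t). \]
As $0 \le \phi \le 1$ on $[0,1]$, the mean value theorem for $s \mapsto \phi(e^s)$ on $[-2q/\eta,0]$ provides $t \in [e^{-2q/\eta},1]$ with $t\phi'(t) \le \eta/(2q)$. For this $t$, some outcome $R$ satisfies \eqref{small influences}.
\end{proof}

\subsection{Reducing to sets with small influences}

Our second ingredient is a form of Friedgut's junta theorem \cite{Friedgut} in which the junta does not use the coordinates in $R$.

\begin{proposition} \label{junta}
Suppose that $K \subset G^n$, $R \subset [n]$ and $t,\eta \in (0,1]$ satisfy \eqref{small influences}. Then there is $I \subset R^c$ with $|I| \le q^{7/t}$ such that
\begin{equation} \label{fibres}
\E_{y \in G^I}\, \mu(K_{I \to y})\big(1-\mu(K_{I \to y})\big) \le 2\eta.
\end{equation}
\end{proposition}

We first check that this implies the theorem.

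\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{enlargement} with $A=E_1$ and $\eta = \e^2/2$ to obtain $R$, $t$ and $K = E_1-Q_R \supset E_1$. Let $I \subset R^c$ be given by Proposition \ref{junta}, so that $|I| \le q^{7\exp(4q/\e^2)}$. Define
\begin{align*}
E_1' &= \{y \in G^I : \mu(K_{I \to y}) > 1-\e\}, \\
E_j' &= \{y \in G^I : \mu((E_j)_{I \to y}) \ge \e\} \quad \text{for } 2 \le j \le d.
\end{align*}
For $j \ge 2$ the set $E_j \setminus (E_j' \times G^{I^c})$ has density at most $\e$, because each of its fibres does. For $y \notin E_1'$ we have $1-\mu(K_{I \to y}) \ge \e$, so by \eqref{fibres} the set $K \setminus (E_1' \times G^{I^c})$ has density at most $2\eta/\e = \e$, and hence so does its subset $E_1 \setminus (E_1' \times G^{I^c})$.

Suppose for a contradiction that $y^1+\dots+y^d \in Z_0^I$ with $y^j \in E_j'$ for each $j$. The set $F = (E_2)_{I \to y^2} + \dots + (E_d)_{I \to y^d}$ has density at least $\e$, so $-F$ meets $K_{I \to y^1}$. This means that $K+E_2+\dots+E_d$ contains the point that equals $y^1+\dots+y^d$ on $I$ and vanishes on $I^c$, which is a point of $Q_I$. As $K = E_1-Q_R$, it follows that $E_1+\dots+E_d$ meets $Q_I+Q_R$. But $I$ and $R$ are disjoint, so $Q_I+Q_R \subset Z_0^n$, contrary to our hypothesis.

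Finally, if $I = \emptyset$ then the previous paragraph says that some $E_j'$ is empty, so all the conclusions hold after replacing $I$ by $\{1\}$ and each $E_j'$ by $E_j' \times G$.
\end{proof}

\subsection{Sets with small influences via hypercontractivity}

We prove Proposition \ref{junta} by Friedgut's argument \cite{Friedgut}, which builds on that of Kahn, Kalai and Linial \cite{KKL}. Each character of $G^n$ has the form $\g(x) = \g_1(x_1) \cdots \g_n(x_n)$. We write $\supp \g = \{i : \g_i \ne 1\}$, $|\g| = |\supp \g|$ and $\hat g(\g) = \E_x\, g(x)\overline{\g(x)}$. Let $P_i$ be the operator that averages a function over each $i$-line; it kills $\g$ if $i \in \supp \g$ and fixes $\g$ otherwise.

We need the simplest form of Bonami's hypercontractive inequality \cite{Bonami}, for which we include the standard inductive proof (see \cite[Chapters 9 and 10]{ODonnell}).

\begin{lemma} \label{Bonami}
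Every $g : G^n \to \R$ satisfies $\sum_\g q^{-2|\g|} |\hat g(\g)|^2 \le \|g\|_{4/3}^2$.
\end{lemma}

\begin{proof}
Let $T_i = P_i + q^{-1}(\mathrm{Id}-P_i)$ and $T = T_1 \cdots T_n$. Then $T\g = q^{-|\g|}\g$, so $T$ is self-adjoint and the sum in question is $\|Tg\|_2^2$. It suffices to show that $\|Th\|_4 \le \|h\|_2$ for every real function $h$, as H\"older's inequality then gives $\|Tg\|_2^2 = \langle g, T(Tg) \rangle \le \|g\|_{4/3}\|Tg\|_2$.

For $n=1$, let $h$ have mean $a$ and variance $\sigma^2$. Then $Th = a+u$, where $\E u = 0$ and $\E u^2 = \sigma^2/q^2$, so that $u^2 \le \sigma^2/q$ pointwise. Using $4au^3 \le 2a^2u^2+2u^4$ and $q \ge 2$, we get
\[ \E (a+u)^4 \le a^4 + 8a^2\, \E u^2 + 3\, \E u^4 \le a^4 + \frac{8a^2\sigma^2}{q^2} + \frac{3\sigma^4}{q^3} \le (a^2+\sigma^2)^2 = \|h\|_2^4. \]
For $n>1$, put $T' = T_1 \cdots T_{n-1}$ and $h_v = h(\cdot,v)$ for $v \in G$. Applying in turn the one-dimensional case on each $n$-line, the triangle inequality and induction, we get
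\[ \|Th\|_4^2 \le \big\| \E_v (T'h_v)^2 \big\|_2 \le \E_v \|T'h_v\|_4^2 \le \E_v \|h_v\|_2^2 = \|h\|_2^2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{junta}]
Write $w_i = \Inf_i(K)$ and let $I = \{i \notin R : w_i > t^2q^{-4/t}\}$. By \eqref{small influences} we have $\sum_i w_i \le 1/t$, so $|I| \le t^{-3}q^{4/t} \le q^{7/t}$.

Let $f = 1_K$ and $f_i = f-P_if = \sum_{\g :\, i \in \supp \g} \hat f(\g)\g$. As $|f_i| \le 1$ and $f_i$ vanishes on the $i$-lines not split by $K$, we have $\|f_i\|_2^2 \le w_i$ and $\|f_i\|_{4/3}^2 \le w_i^{3/2}$.

The left side of \eqref{fibres} is the average over $y \in G^I$ of the variance of $f(y,\cdot)$, so it equals
\[ \Big\| f - \Big(\prod_{i \notin I} P_i\Big) f \Big\|_2^2 = \sum_{\g :\, \supp \g \not\subset I} |\hat f(\g)|^2. \]
For each $\g$ in this sum, either $\supp \g$ meets $R$, or $|\g| > 1/t$, or else $|\g| \le 1/t$ and $\supp \g$ contains some $i \notin I \cup R$. By Parseval's identity and \eqref{small influences}, the first two kinds of character together contribute at most
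\[ \sum_\g \big( |R \cap \supp \g| + t|\g| \big) |\hat f(\g)|^2 = \sum_{i \in R} \|f_i\|_2^2 + t\sum_{i=1}^n \|f_i\|_2^2 \le \eta. \]
By Lemma \ref{Bonami}, the definition of $I$ and \eqref{small influences}, the third kind contributes at most
\[ q^{2/t} \sum_{i \notin I \cup R} \sum_\g q^{-2|\g|} |\hat f_i(\g)|^2 \le q^{2/t} \sum_{i \notin I \cup R} w_i^{3/2} \le t \sum_{i=1}^n w_i \le \eta. \qedhere \]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Further discussion} \label{Section: discussion}

Karam and Keevash \cite[Question 4.1]{KK} asked whether one can take $|I| = O(\log \e^{-1})$ for two summands in $\Z_p^n$, where $p$ is a fixed prime. The tribes construction that they use for a different purpose in \cite[Proposition 4.2]{KK} shows, with other parameters, that the answer is negative for every odd $p$.

\begin{proposition}
Let $p$ be an odd prime, $G = \Z_p$, $Z_0 = \Z_p \setminus \{0\}$ and $c = \log_p \frac{p}{p-1}$. For arbitrarily small $\e>0$ there are $n$ and $E_1,E_2 \subset G^n$ with $(E_1+E_2) \cap Z_0^n = \emptyset$ such that any $I,E_1',E_2'$ as in Theorem \ref{main} have $|I| = \Omega(\e^{-c})$.
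\end{proposition}

\begin{proof}
For a large integer $r$ let $\e = p^{-r}/4$ and $s = \lfloor \frac12 (\frac{p}{p-1})^r \rfloor = \Omega(\e^{-c})$. Divide $n=rs$ coordinates into $s$ blocks of size $r$. Let $E_1$ consist of the points with a zero in every block, and $E_2$ of the points that vanish on some whole block. Every point of $E_1+E_2$ has a zero coordinate, so lies outside $Z_0^n$. Also $\mu(E_1) \ge 1-s(1-1/p)^r \ge 1/2$, so $\mu(E_1') \ge 1/2-\e > 1/4$.

If $|I|<s$ then some block is disjoint from $I$, so every fibre $(E_2)_{I \to y}$ has density at least $p^{-r} = 4\e$, which forces $\mu(E_2') \ge 3/4$. Then $\mu(E_1')+\mu(E_2')>1$, so $E_1'+E_2' = G^I$, a contradiction. Hence $|I| \ge s$.
\end{proof}

Our upper bound loses one exponential in each of Lemma \ref{enlargement} and Proposition \ref{junta}, and we do not know whether either loss is needed in the theorem.

\begin{question}
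For fixed $G$, does Theorem \ref{main} hold with a bound on $|I|$ that is polynomial in $\e^{-1}$?
\end{question}

\end{document}
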